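# A Polynomial-Time Constant-Factor Approximation for Uniform Capacitated Sum of Radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of partitioning a finite metric space into at most $k$ clusters of at most $U$ points each, so that the sum of the cluster radii is minimized. A line of work has produced constant-factor approximations for this problem, all with running time exponential in $k$. We give a randomized constant-factor approximation that runs in polynomial time. It works in every metric and violates neither the capacities nor the bound on the number of clusters.

## 1 Introduction

In sum-of-radii clustering, one chooses $k$ centers among $n$ points of a metric space, assigns every point to a center, and pays the sum of the cluster radii. Without further constraints the problem is well understood. Charikar and Panigrahy [6] gave the first constant-factor approximation, Buchem et al. [5] reached $3+\varepsilon$, and Grandoni, Gupta and Yadav [11] recently gave a PTAS.

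When centers have capacities, progress has been confined to fixed-parameter tractable (FPT) algorithms. For uniform capacities, Inamdar and Varadarajan [12] obtained ratio 28. Bandyapadhyay, Lochet and Saurabh [2] obtained $4+\varepsilon$, and Jaiswal, Kumar and Yadav [14] obtained $3+\varepsilon$. The last two papers also treat non-uniform capacities, as do [7, 9]. Feng et al. [8] have now determined the best deterministic FPT ratios: 2 for uniform and 3 for non-uniform capacities.

All of these algorithms take time exponential in $k$. The lower bounds in [8, 9, 14] exclude only small constants. It has therefore remained unclear whether exponential time is needed to obtain any constant ratio. For capacitated $k$-center it is not [15]. To our knowledge, the question for the sum of radii was open even with uniform capacities.

### 1.1 Our Results and Techniques

We settle the uniform case.

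**Theorem 1.** *There are an absolute constant $\alpha$ and a randomized polynomial-time algorithm with the following guarantee. Given a feasible instance of uniform capacitated sum of radii in an arbitrary metric, it opens at most $k$ distinct centers and assigns at most $U$ points to each. With high probability its cost is at most $\alpha\cdot\mathrm{OPT}$.*

The proof bounds the sum of the diameters, so it covers that objective too. A constant is the best one can expect, since a ratio below 2 is NP-hard [8]. Our constant and the exponent of the running time are very large. We do not resolve the case of non-uniform capacities.

Call $U-|C|$ the *waste* of a cluster $C$. Using at most $k$ clusters means having total waste at most $kU-n$. If a partition of the metric cuts some clusters, their points can be regrouped into full clusters without adding waste. The difficulty is to pay for this. A random hierarchical partition loses a logarithmic factor, both because there are many scales and because balls may grow quickly. We use three procedures.

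1. **Sparse regions.** Suppose the optimum spends $O(r)$ in every ball of radius $r$, apart from dense clumps that have already been solved. A dynamic program over a polynomial family of recursive partitions then finds an equally good solution. Nothing is lost from one scale to the next.

2. **Dense regions.** We put a price on waste and maintain local solutions on many overlapping balls. If one of them becomes expensive, we fix it and remove its ball; its own cost pays for the optimal clusters that the ball cuts. If all stay cheap, they can be made to agree, and together they compete with the optimum.

3. **Delayed rounding.** Pricing waste gives a mixture of two solutions for each dense region. Rounding these mixtures bottom-up could lose a constant factor at each level of nesting. We keep them as formal objects and round once, from the top down.

### 1.2 Preliminaries

Let $(P,d)$ be the metric and assume $U\le n\le kU$. It suffices to partition $P$ into at most $k$ sets of at most $U$ points with total diameter $O(\mathrm{OPT})$, since each set can use one of its own points as its center.

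Guess the largest optimal radius $r^*$; the case $r^*=0$ is trivial. Replace the distance between distinct points by $\min(n^3,1+\lfloor nd/r^*\rfloor)$, which is again a metric. Give each optimal cluster $e$ a *size* $r(e)$, the least power of two that is at least $\max(1,\operatorname{diam}e)$. Then
$$\mathsf{opt}:=\sum_e r(e)\le 6n\,\mathrm{OPT}/r^*\le 6n^2 .$$
For large $n$, a partition of total diameter $O(\mathsf{opt})$ uses no truncated distance, so it costs $O(\mathrm{OPT})$ originally. Small $n$ is handled by brute force. All sizes, scales and levels below are powers of two.

A *sphere* is a pair $(v,\rho)$. It *passes within* $r$ of $x$ if $|d(x,v)-\rho|\le r$. It *cuts* a set that meets both $B(v,\rho)$ and its complement. A set is *defined by* a list of spheres if it is the intersection of one side of each. Outside Section 5, radii are polynomially bounded integers.

**Definition.** A *scheme* on $Y\subseteq P$ is a set of *parts*. Each part $f$ has a center $c(f)$, a size $r(f)\ge1$ and a nonempty support inside $Y\cap B(c(f),r(f))$. There are two kinds of parts.

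- *Guards* have pairwise disjoint supports $X_g$. A guard has integers $k(g)\ge0$ and $0\le\lambda(g)\le|X_g|$. It stands for $k(g)$ clusters that leave $\lambda(g)$ points of $X_g$ uncovered. Its waste is $\omega(g)=Uk(g)+\lambda(g)-|X_g|$.
- The *units* of the scheme are the points outside all guards, together with $\lambda(g)$ *tokens* for each guard $g$. A token has support $X_g$. *Groups* are disjoint sets of at most $U$ units. The support of a group is the union of the supports of its units, and its size is at least that of every guard whose token it holds. Its waste is $U$ minus its number of units. Units in no group are *loose*.

A guard also carries a distribution over at most two schemes on $X_g$, its *branches*. Their expected waste is at most $\omega(g)$. Each branch has fewer than $U$ loose units, groups of size at most $r(g)$, and guards of size at most $r(g)/2$.

The *count* of a scheme is its number of groups plus $\sum_g k(g)$. Its waste is the total waste of its parts, which equals $U\cdot\text{count}+\text{loose}-|Y|$. Its *content* is the total size of its parts. Its *price* is its content plus the expected price of a branch of each guard.

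A *station* is a point with a size.

**Lemma 2 (gathering).** *Let stations form a rooted tree in which each parent has at least twice the size of its child and lies within $O(\text{its own size})$ of it. Assign each loose unit to a station of some size $b$, so that its support lies within $O(b)$ of the station and, for a token, its guard has size $O(b)$. Then all but fewer than $U$ of these units can be put into full groups of total size*
$$O\Big(\sum_{\text{units}} b/U+\sum_{\text{non-root stations}}\text{size of parent}\Big).$$

*Proof.* Going upwards, each station forms as many full groups as it can and passes fewer than $U$ units to its parent. Distances along the tree form a geometric series. ∎

**Lemma 3 (slicing).** *Given a point $x$ of an explicitly described polytope and a linear function $w$, one can sample a point $x'$ on an edge of the polytope with $\mathbb E x'=x$ and $w(x')=w(x)$.*

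*Proof.* Write $x$ as a convex combination of vertices of the slice $\{w=w(x)\}$, and sample one of them. ∎

We apply Lemma 3 to cubes, and to the integral polytopes that describe nested choices of branches. An edge of a product of polytopes varies in only one factor.

**Constants.** Put
$$a=2^{10},\quad G=16a,\quad A=64,\quad A'=2^{14},\quad \tau=\frac1{200AA'},\quad \theta=\frac{\tau}{2A'^3}.$$
Then choose, in this order, a large power of two $L$ and large integers $\kappa$, $K$ and $t$. The notation $O(\cdot)$ hides constants that are independent of $K$ and $t$. The notation $O^*(\cdot)$ also hides factors that depend on $K$ and are polynomial in $t$.

### 1.3 Related Work

Recursive partitions that cut few optimal clusters go back to Gibson et al. [10] and are used in [11, 17]. Our family of partitions combines exponential ball growing [4] with the telescoping of ball sizes used by Mendel and Naor [16]. Its dynamic program uses portals in the spirit of Arora [1]. Mixing two Lagrangian solutions is due to Jain and Vazirani [13]. The bipoint rounding of [11], for the uncapacitated problem, also recurses on a single fractional piece after cutting with a random ball. Lemma 8 uses the fractional local-ratio method [3].

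Sections 2 and 3 describe the procedures for sparse and dense regions. Section 4 shows that they produce a scheme of price $O(\mathsf{opt})$, for our fixed $K$ and $t$. Section 5 turns that scheme into a clustering.

## 2 Sparse Regions

### 2.1 Algorithm Description

A scheme is *$M$-sparse* if both of the following hold.

- For all $x$ and $r$, the parts of size at most $r$ centered in $B(x,r)$ have total size at most $Mr$.
- Every set of diameter at most $u$ meets at most $M$ guards of size greater than $u$.

**Lemma 4.** *Fix $M$. Given a set $Y$ of diameter at most $s$ and a library of guards, a randomized polynomial-time procedure $\mathrm{Pack}(Y,s)$ outputs a list of schemes on $Y$ with parts of size $O(s)$. With probability $1-2^{-n}$ the following holds. For every $M$-sparse scheme on $Y$ with library guards of size at most $8s$ and groups of size at most $32s$, the list contains a scheme such that:*

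- *its waste and number of loose units are the same;*
- *its content is at most four times as large;*
- *its price is at most the price of the given guards plus four times the total size of the given groups.*

*Proof.* Identify each part with its ball in $Y$. A *node* is a pair $(R,u)$ with $\operatorname{diam}R\le u$, and the root is $(Y,32s)$. A *split* partitions $R$ into nodes of scale $u/2$. We stop at scale $1/2$. A *portal* of $(R,u)$ is a ball of radius at most $u$ that meets $R$ without lying in it.

*Generating splits.* Repeatedly choose an uncovered $v\in R$ maximizing $|B(v,u/32)|$, and mark $B(v,u/16)$ as covered. The balls $B(v,u/32)$ are disjoint. Hence $x$ is covered by one of the first
$$g(x,u)=|B(x,2u)|/|B(x,u/32)|$$
centers. Note that $\prod_u g(x,u)\le n^6$.

Process the centers in stages $N=2,4,16,256,\dots$, where stage $N$ handles the unprocessed centers of index below $N^2$. In a *trial*, each of these centers in turn removes the remaining points within distance $\min(u/4,u/16+\xi)$. Here $\xi$ is exponential with rate $\beta=128\ln(2N)/u$. Each removed piece becomes a node, which is expanded $N^2$ times independently. The remainder goes to the next stage. Each stage makes $(2N)^c$ trials, for a constant $c=c(M)$.

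A point $x$ reaches only stages with $N\le\max(2,g(x,u))$. It therefore lies in $(2g(x,u))^{O(c)}$ nodes directly below a given node. The whole structure has polynomial size.

*A good split exists.* Fix a sparse scheme and a node with at most $b$ portals, where $b$ is chosen below. Put $\zeta=1/(1000b)$, and call the ball of radius $\zeta u$ around each portal's center *forbidden*. A ball is *live* if it is forbidden or has radius at most $u$, and its trace on $R$ is nonempty and so far untouched. Live balls have total diameter $O(Mu)$.

For the current center, a radius is *bad* if it cuts a live trace. The center is *tight* if more than half of $[u/16,u/8]$ is bad.

- A center that is not tight *succeeds* if its radius is at most $u/8$ and is not bad. Let $\ell$ be the measure of the bad radii it passes. Integrating the exponential density gives
$$\mathbb E[\mathbf 1_{\rm success}\,e^{\beta\ell}]\ge1-e^{-\beta u/32}=1-(2N)^{-4}.$$
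- A tight center succeeds if its radius lies in $[u/8,u/4)$, cuts no forbidden ball, and cuts $O(M)$ live balls. By Markov's inequality a quarter of this interval qualifies. So it succeeds with probability at least $(2N)^{-24}$.

A successful tight center touches live balls of total diameter at least $u/32$. Any other successful center swallows the balls whose bad radii it passes. So a successful split has $O(M)$ tight centers and total $\ell=O(Mu)$. Multiplying the estimates, all centers of a trial succeed with probability $(2N)^{-O(M)}$. A successful split cuts $O(M^2)$ balls and no forbidden ball.

Consider a node of scale $u$ below successful splits. All its portals lie within $4u$ of the center of any one of them. Because of the forbidden balls, at most one ancestor of scale at least $4u/\zeta$ created any of them. So there are $O(M^2\log(1/\zeta))$ portals, which is at most $b$ for a large constant $b$.

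For large $c$, induction on the structure shows that it contains a hierarchy of successful splits with probability at least $1/2$. Here the $N^2$ copies make all pieces of a trial succeed with probability at least $3/4$. Polynomially many repetitions suffice for a union bound over all families of balls.

*The dynamic program.* At $(R,u)$ we track the portals, the parts of size $u$ that meet $R$, and the larger guards that meet $R$. These are constantly many. The units of the node are its points outside guards, together with the tokens of guards of size at most $u$. Tokens are located at a fixed point of their guard.

The state records the tracked parts, how many units of the node each tracked group takes, how many units remain, and the count and content so far. We minimize the price. A part is guessed and paid for when a split first cuts it, or at the node of its own scale if that comes first. Children are combined one at a time.

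A group of size $u$ takes its share from the remaining units at the nodes of scale $u$ that meet its ball. Any such units lie within $4u$ of its center, so we give it size $4u$. Disjointness of guards is checked at singletons. The given scheme supplies valid states along a successful hierarchy, and every computed entry is a scheme. ∎

We assume from now on that all calls to Pack succeed. This changes probabilities by an exponentially small amount.

### 2.2 Analysis

**The forest.** We organize the optimal clusters into a forest. The clusters are its *leaves*, each centered at one of its points. For $s=1,2,4,\dots$, repeat the following while possible. If the current roots of size at most $s$ centered in some $B(x,s)$ have total size above $4s$, make them the children of a new *hub* with center $x$ and size $2s$.

An *element* is a leaf or a hub, viewed as the union of its leaves. It lies in $B(c(e),r(e))$. Let $p(e)$ be the size of its parent, with $p(e)=\infty$ for a root. The elements have total size at most $2\,\mathsf{opt}$, and
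$$\sum\{r(e): r(e)\le s,\ p(e)>2s,\ c(e)\in B(x,s)\}\le4s. \tag{1}$$

Put $T_s=\{e:r(e)\le s<p(e)\}$. A leaf of size above $s$ is *large* at scale $s$. Together, $T_s$ and the large leaves partition $P$. Let $w(Y)$ be the total waste of the leaves contained in $Y$. The function $w$ is superadditive.

**Choosing radii.** We will carve spheres in order of nonincreasing *level*. A sphere of level $r$ has radius in $[4r,8r]$. We must keep many spheres from passing close to the same dense spot.

For a weighted point set $\nu$, a pair $(x,r)$ with $r\ge1$ is *$\nu$-heavy* if $\nu(B(x,2r))\ge\tau r$. A sphere is *$\nu$-thin* if, for each $r\ge1$, the points that it passes within $r$ of weigh at most $M_0r$. Here $M_0$ is a large constant.

A sphere $S'$ of level $r_0$ *shuns* a $\nu$-thin sphere $S$ if there is no $\nu$-heavy pair $(x,r)$ with $r\le\eta r_0$ such that both spheres pass within $Ar$ of $x$.

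**Lemma 5.** *Fix a center and a level $r_0$. If $\nu$ has total weight $O(r_0)$, then all but a twentieth of the radii give a $\nu$-thin sphere. Shunning a given thin sphere excludes $O(\eta r_0)$ radii.*

*Proof.* A radius that is not thin is the center of an interval of $2r+1$ distances carrying weight above $M_0r$. A disjoint subfamily of these intervals, tripled, covers them all. So there are $O(r_0/M_0)$ such radii.

For the second claim, fix $r$. By thinness, only $O(1)$ disjoint heavy balls $B(x,2r)$ have $S$ passing within $Ar$ of $x$. All such $x$ therefore lie in $O(1)$ balls of radius $4r$, which exclude $O(r)$ radii. Sum over $r\le\eta r_0$. ∎

Take $\eta=\Theta(1/t)$, so that shunning $4t$ spheres excludes at most a tenth of the radii. We will use the following consequence.

> **(∗)** Suppose a family of spheres has $O(1)$ centers of each level $r'$ within $ar'$ of any point, and each sphere shuns the earlier ones that pass within $Ar'$ of its center, where $r'$ is its level. Suppose $(x,r)$ is heavy for the weights of every sphere of level at least $r/\eta$ that passes within $Ar$ of $x$. Then at most one such sphere exists. So at most $1+O(\log t)\le t$ spheres of level at least $r$ pass within $Ar$ of $x$.

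An *item* is a set $X\subseteq B(c,\Delta)$ together with its size $\Delta$ and a defining list of at most $6t$ spheres. The library of Section 3 contains, for each item, guards on $X$ of size $\Delta$ and waste $w(X)$, one for every admissible $\lambda$. They have a common price $\Pi(X)$.

A *region* is a set $Y$ with a scale $s\ge\operatorname{diam}Y$ and a defining list of at most $4t$ spheres. Let $W(Y)$ be the total size of the elements of $T_s$ that meet $Y$. Call $Y$ *calm* if $W(Y)\le16s$. If $Y$ is not calm, then by (1) those of these elements with $p(e)\le4s$ have total size at least $8s$.

**Lemma 6.** *Every region $Y$ admits a random family of disjoint items $X\subseteq Y$, of sizes $\Delta_X\le8s$, for which $\mathrm{Pack}(Y,s)$ lists a scheme with:*

1. *waste at most $w(Y)$ and content $O^*(W(Y))$;*
2. *price at most $\sum_X(\Pi(X)+O^*(\Delta_X))$, plus $O(r(e))$ for each leaf $e\subseteq Y$ that lies in no item;*
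3. *fewer than $U$ loose units if $Y$ is not calm. If $Y$ is calm, there is at most one loose unit per point of a large leaf, plus $U$ for each $e\in T_s$ that meets $Y$ without lying in it.*

*Proof.* If $Y$ is not calm, use the single item $Y$ of size $s$, with $\lambda=(|Y|+w(Y))\bmod U$.

Suppose $Y$ is calm. By (1) and calmness, the elements of $T_s$ that meet $Y$ satisfy the first sparsity condition with $M=O(1)$. Process the hubs among them in order of decreasing size. If a hub of size $r$ still has an uncarved point $v\in Y$, carve the uncarved part of $Y\cap B(v,\rho)$ as an item of size $8r$.

Choose $\rho\in[4r,8r]$ uniformly subject to three conditions:

- the sphere is thin for the elements of size at most $r$ centered within $16r$ of $v$, weighted by size;
- it shuns the earlier item spheres that pass within $Ar$ of $v$;
- it cuts $O(1)$ of the elements of size at most $8r$.

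By Lemma 5 and Markov's inequality, at least half of the radii qualify. By (∗), at most $t$ earlier spheres pass within $Ar$ of $v$. Add those that pass within $8r$ of $v$, and the new sphere, to the list of $Y$. This defines the item.

The second sparsity condition follows too. Among the larger items that meet a given set, consider the last one. All the other spheres pass within $Ar$ of its center.

Let $e$ be an element of $T_s$ or a large leaf. Let $n(e,X)$ count the points of $e\cap X$ whose leaf does not lie in $X$. Use the guard on $X$ with waste $w(X)$ and $\sum_e(n(e,X)\bmod U)$ tokens, labeled by $e$ accordingly. This number of tokens is at most $|X|$ and is congruent to $|X|+w(X)$ modulo $U$.

Pool the tokens labeled $e$ with the uncarved points of $e\cap Y$, and treat the pool as follows.

- If $e$ is large, leave it loose.
- If $e\in T_s$ and $e\not\subseteq Y$, form full groups and leave the remainder loose.
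- Otherwise, form as few groups as possible. Their waste is the least nonnegative residue of the waste of the leaves they replace, so waste does not increase.

A leaf produces at most one group. A hub produces groups only if an item sphere cuts it, and then at most $t+1$. A group's size can be taken as four times the maximum of $r(e)$ and the sizes of the items meeting $e$. So every group is charged either to its leaf or to a nearby item of comparable size, and each item receives $O(t)$ groups.

The scheme is therefore $O^*(1)$-sparse. We run Pack with this value of $M$, and Lemma 4 applies. ∎

## 3 Dense Regions

### 3.1 Algorithm Description

We build the library in order of increasing size. The main procedure, $\mathrm{Solve}(X,\mu)$, takes an item $X\subseteq B(c,\Delta)$ and a price $\mu\ge0$ on waste.

It maintains disjoint *universes*. A universe is a point set $R$ with a defining list of spheres and a list of *beacons* $(y,b)$, where $b$ is a size. Initially there is one universe: $X$ with its list and the beacon $(c,\Delta)$. In a universe, define
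$$\operatorname{cap}(x)=\min\{b: (y,b)\text{ a beacon},\ d(x,y)\le b\},\qquad \varphi(x)=\min_{(y,b)}\big(b+d(x,y)\big),$$
$$\delta(x)=1+\min(\varphi(x),\partial(x))/L .$$
Here $\partial(x)$ is the least distance within which $t+1$ listed spheres pass $x$, or $\infty$ if there is none.

The function $\varphi$ is the fee for disposing of $U$ loose units, and $\delta$ is the scale at which we work. They are $1$-Lipschitz and $(1/L)$-Lipschitz respectively, and they only decrease over time. Also $\varphi\le2\operatorname{cap}$.

For a scheme $\sigma$ on a subset of $R$, put
$$\operatorname{val}(\sigma)=\text{price}+\mu\cdot\text{waste}+\sum_{\text{loose units}}\frac{\kappa\varphi}{U},\qquad \operatorname{obj}(\sigma)=\operatorname{val}(\sigma)+K\sum_{f\in\sigma}\Big\lceil\frac\varphi\delta\Big\rceil r(f).$$
Both $\varphi$ and $\delta$ are evaluated at a fixed point of the relevant support. Library prices are rounded up to integers.

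**Copies and witnesses.** For $v\in R$ with $\delta(v)\ge16$, let $r_v$ be the power of two in $(\delta(v)/8,\delta(v)/4]$. For each integer $\rho\in[r_v,2r_v]$ we keep a *copy*, which is a scheme on $R\cap B(v,\rho)$. It starts as the scheme of least objective in $\mathrm{Pack}(R\cap B(v,\rho),4r_v)$. Call that objective $\operatorname{obj}_0$.

A copy is *ripe* once
$$\operatorname{val}\le\operatorname{obj}_0-K'\varphi(v),\qquad K'=K\theta/4 .$$
Ripe copies are never changed again, and the objective of an unripe copy never increases. Hence an unripe copy has content at most $\theta\delta(v)$.

The point $v$ is a *witness* if at least half of its copies are ripe. The procedure Test, described in Lemma 8, either finds a witness or returns a scheme $D$ on $R$.

**Enclose$(v,r)$.** Draw a uniform integer $\rho\in[r,2r]$ and split the universe by the sphere $(v,\rho)$, which has level $r$. Both parts inherit the lists and record the sphere. The inner part receives the beacon $(v,2r)$. Run Check$(v,r)$ on the outer part.

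**Check$(v,r)$.** This *fires* if the list contains at least $G$ spheres of level $r$, created in this run, with centers within $2ar$ of $v$. If it fires and $4arL\le\operatorname{cap}(v)$, run Enclose$(v,4ar)$. If it fires otherwise, add the beacon $(v,4ar)$.

**Solve$(X,\mu)$.** While there is a nonempty unfinished universe, run Test on it with fresh copies.

1. If Test returns $D$, record $D$ and declare the universe finished.
2. If Test finds a witness $v$, put $r=r_v$ and do the following.
   - While $\varphi(v)\ge8L^2r$, run Enclose$(v,r')$ with $r'\in(\varphi(v)/4L,\varphi(v)/2L]$, and continue in the inner part.
   - Choose a uniformly random ripe copy of $v$ and *commit* it: record its scheme and remove its points from the universe. List its sphere with level $r$, and run Check$(v,r)$.

Finally, take the union of the recorded schemes and gather their loose units at the beacons, as in Lemma 7(d).

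**The library.** For each item, let $\mu$ range over a polynomially fine grid in $[0,n\Delta+1]$. For each $\mu$, run Solve polynomially many times. Keep the scheme that minimizes price plus $\mu$ times waste. The scheme made of $\lfloor|X|/U\rfloor$ arbitrary full groups is also a candidate.

For each $\omega\le nU$, the branches of the guards with waste $\omega$ are the cheapest mixture of two kept schemes with expected waste at most $\omega$. Groups larger than $\Delta$ are recentered at $c$ with size $\Delta$. Solve only uses guards of size at most $8\max\delta\le\Delta/2$, so the construction is well founded.

At the end we run $\mathrm{Pack}(P,s)$ with $s$ of order $n^4$. We select the cheapest listed scheme that has no loose units and count at most $k$.

### 3.2 Analysis

In sums over witnesses, $\varphi(v)$ denotes its value when the witness was found.

**Lemma 7.** *The following hold in a run of Solve.*

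*(a) A sphere created at level $r$ around $v$ satisfies $Lr\le\operatorname{cap}(v)$, $\delta(v)\le8r$ and $\varphi(v)=O(r)$ at that time.*

*(b) In any list, at most $G$ new spheres of level $r$ have centers within $ar$ of a given point.*

*(c) The expected total size of the new spheres and beacons is $O(\mathbb E\sum_{\rm witnesses}\varphi(v))$.*

*(d) The output has fewer than $U$ loose units. Its price plus $\mu$ times its waste is at most the total value of the recorded schemes, plus a constant times the total size of the beacons.*

*Proof.* (a) For the spheres of step 2 this follows from the choice of levels and from $\varphi\le2\operatorname{cap}$. A sphere created by Check has the same center as the previous sphere and a higher level, and Check tests the condition on cap.

(b) After Check$(v,r)$ fires, no further sphere of level $r$ is centered within $4ar$ of $v$ in a descendant universe. Each point there is either enclosed or covered by the new beacon, so its cap is below $Lr$. The inside of a sphere of level $r$ also admits no further sphere of that level. The $G$-th sphere near a given point makes Check fire.

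(c) Give every sphere of level $r$ a coupon. At a later enclosure of level at least $Lr/2$, pass the coupon to each side that meets the ball of radius $2ar$ around its sphere's center. At any other sphere, pass it to the outer part.

An enclosure of level $r'$ duplicates the coupon with probability $O(ar/r')$. By (b), a coupon has at most $\exp(O(Ga/L))\le2$ copies in expectation.

Each firing at level $r$ uses $G$ coupon copies. By the proof of (b), no copy is used twice. So the enclosures created by Check account for at most a fraction $8a/G=1/2$ of the expected sum of levels. The spheres of step 2 have total level $O(\varphi(v))$ per witness.

(d) A beacon added directly by Check$(v,r)$ has, as its parent, the beacon attaining $\operatorname{cap}(v)$. The parent's size lies in $[Lr,4aLr)$.

Start from the beacon attaining $\varphi(x)$ and follow these parents. Stop at size at least $\varphi(x)$, or at the initial beacon or an enclosure beacon. A beacon of the last two kinds covers the universe, so its size is at least $\varphi(x)/2$. We thus reach a beacon of size $\Theta(\varphi(x))$ within $O(\varphi(x))$ of $x$. Loose units at $x$ are assigned to it.

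By (a), the same walk gives each enclosure beacon of size $b$ a parent of size between $2b$ and $O(b)$, at distance $O(b)$. Apply Lemma 2, with $\kappa$ large enough. ∎

**Moves.** The *core* of $v$ is $B(v,\delta(v)/64)$. Given a scheme $D$ on $R$, a *move* at $v$ consists of:

- a set $Y=R\cap Q$ in the core, where $Q$ is defined by at most $2t+1$ spheres, and every support of $D$ that meets $Y$ lies in $Y$;
- a ball containing $Y$, of radius at most $s/2$, for a scale $s\le\delta(v)$;
- a scheme from $\mathrm{Pack}(Y,s)$.

A single point outside the supports of $D$ is also a move, with radius 0, scale $1/2$ and the empty scheme.

A *candidate* $j$ is a move together with a level $b_j\ge s$. Levels run up to the least power of two that is at least $\delta(v)$. The *gain* of $j$ is
$$g_j=\operatorname{obj}(D|_Y)-\big(\text{price}+\mu\cdot\text{waste}+\kappa b_j\cdot\text{loose}/U\big).$$
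Keep the candidates of positive gain and order them by radius. Let $I(j)$ consist of $j$ and the later candidates whose sets meet its set.

The following linear program has variables $z_j\ge0$, and $y_{x,b}\ge0$ for a station of size $b$ at $x$. Write $y_b(j,\rho)$ for the sum of $y_{x,b}$ over the points $x$ within $\rho$ of the center of $j$.
$$\max\ \frac1{3t}\sum_jg_jz_j-\kappa\sum_{x,b}b\,y_{x,b}\quad\text{s.t.}\quad \sum_{i\in I(j)}z_i\le3t,\qquad \sum_{i\in I(j):\,b_i\le b}z_i\le3t\,y_b(j,10A'b)\quad\forall j,b. \tag{2}$$

**Lemma 8.** *A polynomial-time procedure Test either finds a witness or returns a scheme $D$ on $R$. In the second case, for every $v$ with $\delta(v)\ge16$:*

1. *the parts of $D$ that meet the core of $v$ have total size at most $\theta\delta(v)$;*
2. *no move at $v$ has objective below $\operatorname{obj}(D|_Y)$;*
3. *the optimum of (2) is at most $2(K'+2\kappa)\varphi(v)$.*

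*Proof.* Stop whenever a witness appears. Until then, every such $v$ has an unripe copy. The *zone* of $v$ is $B(v,\delta(v)/32)$. Start with $D$ empty. We maintain that each part of $D$ belongs to every unripe copy whose zone it meets.

Suppose an unripe copy $\sigma$ of $v$ has a part $f\notin D$ that meets its core. Consider in turn each unripe copy $\sigma'$ whose zone meets $f$. Form the overlap graph of the supports in $\sigma\cup\sigma'$, and take the component of $f$. It has diameter at most $6\theta\delta(v)$. So it lies in the zone of $v$ and in the domains of both copies.

If $\sigma'$ has strictly smaller objective on this component, copy its parts into $\sigma$ and restart with $D$ empty. Otherwise copy the parts of $\sigma$ into $\sigma'$. This removes no part of $D$, because every part of $D$ in the component already belongs to $\sigma$. Restart also whenever a copy becomes ripe. Once all $\sigma'$ are processed, add $f$ to $D$.

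At the end, $D$ agrees with every unripe copy on the parts that meet its core. Every point in a support of $D$ has $\delta\ge1/(2\theta)$, so it has copies of its own. Hence $D$ is a scheme, and property 1 holds.

If property 2 fails, apply the move to the unripe copies of $v$ and restart. Objectives are polynomially bounded multiples of an inverse polynomial, so there are polynomially many restarts.

Suppose property 3 fails. We show that $v$ becomes a witness. Put
$$\chi_j=\min\Big(1,\ \min_{b\ge b_j}y_b(j,20A'b)\Big),$$
and let class $q$ consist of the candidates with $\chi_j\in(2^{-q-1},2^{-q}]$. By (2), $z_j=0$ whenever $\chi_j=0$.

The members of class $q$ in any $I(j)$ have total $z$-value at most $3t2^{-q}$. For $q=0$ this is the first constraint. For $q>0$, apply the second constraint at the largest level that attains one of their minima.

Process class $q$ in order. Give each candidate a residual equal to the positive part of its gain minus the residuals of the earlier candidates it meets. Then, in reverse order, greedily select disjoint candidates of positive residual. The selected gain is at least the sum of the residuals, which is at least $2^q\sum_{j\in\text{class }q}g_jz_j/(3t)$.

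For each $b$, choose a greedy $40A'b$-net of the centers of the candidates with $b_j\le b$, in order of decreasing $\chi$. For class $q$, use the net points with $\chi>2^{-q-1}$ as stations of size $b$. The balls of radius $20A'b$ around net points are disjoint. So the station counts, weighted by $2^{-q}$ and summed over classes, total at most $4\sum_xy_{x,b}$.

Since $\sum_q2^{-q}\le2$, for some class the selected gain exceeds the station term of Lemma 2 by more than $(K'+2\kappa)\varphi(v)$. Apply its moves to each unripe copy of $v$, and gather their loose units. The final remainder costs at most $2\kappa\varphi(v)$. All copies of $v$ are now ripe. ∎

Each witness removes a point and causes polynomially many splits. So Solve, and with it the whole construction, takes polynomial time.

**Lemma 9.** *With high probability, every item $X$ has a grid value $\mu$ with*
$$\Pi(X)\le O(\Delta)+\mathbb E\big[\text{price}+\mu(\text{waste}-w(X))\big],$$
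*where the expectation is over a fresh run of $\mathrm{Solve}(X,\mu)$.*

*Proof.* Values are polynomially bounded. So, with high probability, the best of polynomially many runs is at most the mean plus 1.

Let $Q\le n\Delta$ be the maximum over $\mu$ of the bracketed quantity for the kept scheme. If the scheme kept for $\mu=0$ has waste at most $w(X)$, we are done. The scheme kept for $\mu=n\Delta+1$ always has waste at most $w(X)$. Otherwise, then, two neighboring grid values have wastes on opposite sides of $w(X)$. Their mixture of expected waste $w(X)$ has price at most $Q+1$. ∎

**Cells.** It remains to compare a returned scheme $D$ with the optimum. For the analysis only, we partition its universe $R$ into *cells*. A level $r$ is *open* at $x$ if $r\le\delta(x)/A'^2$, and *deep* at $x$ if $r\le\delta(x)/A'^3$.

Go through the levels in decreasing order, down to 1. Let $\nu_r$ put weight $r(e)$ at $c(e)$ for each $e\in T_r$ that meets the uncarved set at the start of level $r$. At this level a point $x$ is:

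- *O-heavy* if $(x,r)$ is $\nu_r$-heavy;
- *D-heavy* if the parts of $D$ of size at most $r$ centered in $B(x,2r)$ have total size at least $\tau r$;
- *crowded* if $\nu_r(B(x,A'r))>8A'r$;
- *free* if at most $t$ of the loud spheres carved so far, defined below, pass within $Ar$ of $x$.

Call an uncarved point $x$ *eligible* if $r$ is deep at $x$, and $x$ is either D-heavy, or O-heavy, free and not crowded. While there is an eligible $x$, carve a cell around it with radius in $[4r,8r]$ and scale $16r$. The sphere is *loud* if $x$ was O-heavy at level $A'r$, and *quiet* otherwise.

Choose the radius uniformly subject to these conditions:

1. The sphere cuts no support of $D$. It is thin for the parts of $D$ centered within $16r$ of $x$.
2. If quiet, it is thin for the restriction of $\nu_{A'r}$ to $B(x,2A'r)$. It also does not pass within $(A+3)r(e)$ of the center of any element $e$ counted there.
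3. It shuns every earlier carved sphere that passes within $Ar$ of $x$, for each of that sphere's weight functions.

After level $r$, consider the uncarved O-heavy points at which $r$ is open. Place stations of size $r$ on a maximal $2A'r$-separated subset of them. Points left after level 1 are singleton cells, with scale $1/2$ and the empty scheme.

**Lemma 10.** *At least half of the radii qualify at each step. There are $O(1)$ centers of level $r$ within $ar$ of any point. At most $2t$ earlier carved spheres pass within $Ar$ of a center of level $r$. Every support of $D$ lies in one cell. A quiet sphere of level $r$ cuts the uncarved part of no element of size at most $A'r$.*

*Proof.* An eligible point is not D-heavy at any higher level up to $\delta(x)/256$. At deep levels it would have been carved, and at the others Lemma 8(1) applies. Hence the parts of $D$ near the new sphere have size at most $r$ and total size less than $16\tau r$.

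For a quiet sphere, the weight in condition 2 is below $r/(200A)$. With Lemma 5, and the bound $2t$ proved below, this leaves at least half of the radii. Any point in a support of $D$ is D-heavy at that part's size, which is a deep level, so it gets carved.

Centers of the same level are more than $4r$ apart, so they use disjoint weight. The number of nearby D-heavy centers is bounded because they are not D-heavy at level $A'r$. The number of other nearby centers is bounded because they are not crowded.

By (∗), at most $t$ carved spheres pass within $Ar$ of a D-heavy center. Now let $x$ be O-heavy at level $r$. Let a quiet sphere of level $r'\ge r/\eta$ pass within $Ar$ of $x$.

An element counted in $\nu_r(B(x,2r))$ has an ancestor $g\in T_{A'r'}$, possibly itself, and condition 2 applies to $g$. If $g$ were a proper ancestor, then $r(g)>r$, and the sphere would pass within $(A+3)r(g)$ of $c(g)$. So the element itself is counted in that sphere's weights, and (∗) applies. At most $t$ quiet spheres pass within $Ar$ of $x$, and freeness bounds the loud ones.

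The last claim follows from condition 2, applied to the element's ancestor in $T_{A'r}$. ∎

Cells are therefore regions. Their lists consist of their own sphere and those earlier spheres, carved or belonging to the universe, that pass within $8r$ of the center. At most $t$ of these come from the universe. Committed sets are regions in the same way.

**Linking the stations.** A station $y$ of size $r$ is of one of three kinds.

- If $r$ is not deep at $y$, it is a *top* station. Its *cost* is $\varphi(y)$.
- Otherwise, suppose $y$ is crowded. Then it was O-heavy at level $A'r$: either the counted elements are all in $T_{A'r}$, or one of them has an ancestor there of size above $r$. Its parent is a nearby station of size $A'r$.
- Otherwise $y$ is not free. Put $A''=2LA'^3$. By Lemma 10, at least $t/2$ of the loud spheres near $y$ have radius at least $A''r$. Let $r'$ be the least level among them. That sphere's center was O-heavy at level $A'r'$. The parent of $y$ is a station of size $A'r'$ near that center.

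In the last two cases the cost is the parent's size $b$, and the parent lies within $3A'b$ of $y$.

A cell of scale $s$ is *assisted* if a station of some size $b\ge s$ lies within $3A'b$ of it. Its *fee* $F(Y)$ is the least such $b$. For an unassisted cell, $F(Y)$ is $\varphi$ at its center. A committed set counts as unassisted, with $F(Y)=\varphi(v)$ as evaluated by Test.

For the scheme of Lemma 6 on $Y$, define
$$b(Y)=\text{price}+\mu w(Y)+O(F(Y))\cdot\text{loose}/U+\mathbf 1_{\rm unassisted}\,O(K\varphi/\delta)\cdot\text{content}.$$

**Lemma 11.** *A committed scheme on $Y$ has value at most $b(Y)-K'\varphi(v)$. A returned scheme satisfies*
$$\operatorname{val}(D)\le\sum_{\rm cells}b(Y)+O^*(\text{total cost of the stations})-K\cdot\text{content}(D).$$

*Proof.* The first claim is the definition of ripeness.

For the second, $\operatorname{obj}(D)$ is additive over cells. On unassisted cells use Lemma 8(2).

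Now fix a top station $v$. Take the cells assisted by its tree, with their fees as levels. They lie in the core of $v$. Set $z_j=1$ on those of positive gain. Set $y=1$ on the stations of the tree. Fill each skipped size with a station at the child's location, and add stations of all larger sizes at $v$. Then $\sum b\,y_{x,b}$ is within a constant factor of the tree's cost.

Each candidate meets at most $2t+1$ cells of at least its radius. Indeed, the spheres of all such cells pass within $Ar$ of the center of the last one, where $r$ is that cell's level. If one of these cells has level at most $b$, its ancestor station of size $b$ lies within $10A'b$ of the candidate's center.

So the solution is feasible for (2), and Lemma 8(3) bounds the total gain. ∎

## 4 The Price of the Final Scheme

**Lemma 12.** *With high probability, the final scheme has price $O^*(\mathsf{opt})$.*

The region $P$ is calm and has no large leaves at its scale. Its scheme in Lemma 6 therefore has no loose units and count at most $k$.

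We unroll Lemmas 6, 9 and 11 into a random process. A region is carved into items. Each item gets a fresh run of Solve at the value $\mu$ from Lemma 9. The committed sets and cells of that run are the next regions. Item sizes at least halve in each round. The terms containing $\mu$ sum to at most zero, because $w$ is superadditive.

Let
$$\Phi=\mathbb E\Big[\sum_{\rm witnesses}\varphi(v)+\sum_D\text{content}(D)\Big],$$
with the sums taken over the whole process. By Lemma 7, the final price is at most
$$O(\mathsf{opt})+O(\Phi)-K'\Phi+O^*(\mathcal I+\mathcal S+\mathcal W)+O(\mathcal L). \tag{3}$$
The four remaining terms are expected totals:

- $\mathcal I$ is the size of the items;
- $\mathcal S$ is the cost of the stations;
- $\mathcal W$ is the sum of $(\varphi/\delta)W(Y)$ over unassisted regions;
- $\mathcal L$ is the sum of $F(Y)\cdot\text{loose}/U$.

### 4.1 Following an Element

As spheres are applied, an element $e$ breaks into *pieces*. We follow both sides of a cut by a sphere of radius at least $r(e)/32$. We stop following a piece when a smaller sphere cuts it. After such a cut, all later regions and open levels on that piece are smaller than $r(e)$, by Lemma 7(a) and the order of carving. A *lineage* is a maximal chain of followed pieces.

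The process has two basic properties.

**(S1)** Given the past, each radius is uniform on at least half of the integers in $[r,2r]$ or $[4r,8r]$, where $r$ is the sphere's level.

**(S2)** Along a lineage, only $O(1)$ spheres of each level $r\ge r(e)/256$ have centers within $ar$ of $c(e)$.

For (S2), the bound within one round follows from Lemmas 6, 7(b) and 10. After such a sphere, the next region containing the piece has scale $O(r)$. So a level occurs in only $O(1)$ rounds.

For $r\ge r(e)$ and a lineage, let $J(e,r)$ be the largest $\rho\ge A''r$ such that at least $t/2$ of the lineage's spheres of radius at least $\rho$ pass within $A''r$ of $c(e)$. Put $J=0$ if there is no such $\rho$. Let $J^+=Jr/r(e)$ if a sphere of radius at least $A''r$ cuts the lineage's piece, and $J^+=J$ otherwise.

**Lemma 13.** *At any time, a piece has $O(1)$ lineages in conditional expectation. Moreover,*
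$$\mathbb E\sum_{\rm lineages}\frac{J^+(e,r)}r\le O(2^{-t/2})\,\mathbb E\sum_S\Big(\frac r{\rho_S}\Big)^{1/2}.$$
*The last sum is over the spheres with $\rho_S\ge A''r$ that are applied to a piece of $e$ and centered within $a$ times their level of $c(e)$.*

*Proof.* A sphere cuts $e$ with probability $O(r(e)/\rho)$. By (S2), the product of the factors $1+O(r(e)/\rho)$ is bounded. This proves the first claim.

For the second, give each piece a weight, initially 1. When a sphere with $\rho\ge A''r$ passes within $A''r$ of $c(e)$, multiply the weight by $2(\rho/r)^{1/2}$. If that sphere also cuts the piece, multiply by $r/r(e)$ as well. Both sides of any cut inherit the weight. The final weight of a lineage is at least $2^{t/2}J^+/r$.

By (S1), such a sphere multiplies the expected total weight by at most $1+O((r/\rho)^{1/2})$. A smaller sphere multiplies it by at most $1+O(r(e)/\rho)$. By (S2), the expected future growth from any state is $O(1)$. Now sum over the first sphere that changes the weight. ∎

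**Lemma 14.** *Let $e$ have a piece in a universe, and let $r\ge r(e)$. If $d(x,c(e))\le2r$ and $\delta(x)\le A'^3r$, then $\varphi(x)=O(r+J(e,r))$.*

*Consequently, let $Y$ be a region of scale $s$ that meets $e$. Suppose that either $e\in T_s$ and $r=p(e)$, or $e$ is a large leaf and $r=r(e)$. Then $F(Y)=O(r+J(e,r))$. If $Y$ is unassisted, then also $\delta=O(r)$ on $Y$.*

*Proof.* A listed sphere of radius $\rho$ that passes within $d$ of $x$ satisfies $\varphi(x)=O(\rho+d)$. For new spheres this is Lemma 7(a). For inherited spheres it holds because their radius is $\Omega(\Delta)$. Indeed, a sphere enters only the lists of regions and items of size $O(\rho)$, and item sizes then decrease.

If $\varphi(x)\le\partial(x)$, then $\varphi(x)\le L\delta(x)$. Otherwise $t+1$ listed spheres pass within $L\delta(x)$ of $x$. Then either $\varphi(x)=O(r)$, or all of them have radius at least $A''r$ and $\Omega(\varphi(x))$. This proves the first claim.

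For the second, take $x\in Y\cap e$. If $Y$ is a cell and $r$ is open at $x$, then $x$ was uncarved and O-heavy at the end of level $r$. So $Y$ is assisted with fee at most $r$. In all other cases $\delta(x)\le A'^2r$ and $F(Y)=O(\varphi(x))$, and the first claim applies. ∎

### 4.2 Proof of Lemma 12

**Items.** A hub produces at most one item per lineage. An item formed from a region that is not calm is charged to the elements with $s<p(e)\le4s$. Each lineage receives $O(1)$ such charges. By Lemma 13, $\mathcal I=O(\mathsf{opt})$.

**Exposures.** In a run on an item of size $\Delta$, an element is *exposed* in any of three situations:

- it is counted in $W(Y)$ for a region of the run;
- it is counted in $\nu_r$ within $2r$ of a top station of size $r$;
- it is counted in $\nu_r$ within $2r$ of a carving center of level $r$.

Each lineage is exposed $O(1)$ times per run. In the second situation $r$ is within a constant factor of $\delta$, and in the third the piece is swallowed.

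By (1), the exposed elements with $p(e)>8\Delta$ have total size $O(\Delta)$. After any exposure the next region has scale $O(p(e))$. So a lineage is exposed in only $O(1)$ runs with $p(e)\le8\Delta$. The expected total size of all exposures is therefore $O(\mathcal I+\mathsf{opt})=O(\mathsf{opt})$.

**Spheres.** Item spheres are paid for by $\mathcal I$, and the spheres of Solve by Lemma 7(c). A cell's sphere is paid for by the exposed elements or the parts of $D$ that make its center heavy. Hence $\mathbb E\sum_S\rho_S=O(\mathsf{opt}+\Phi)$.

Define the *load* of a sphere as
$$\sum r(e)\min(1,p(e)/\rho)^{1/2}.$$
The sum is over the pieces it is applied to that have $r(e)\le32\rho$ and $c(e)$ within $a$ times its level of its center.

By (1), elements with $p(e)$ above a suitable constant times $\rho$ contribute $O(\rho)$. For the other elements, (S2) makes the contributions along a lineage a geometric series. The expected total load is thus $O(\mathsf{opt}+\Phi)$.

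Summing Lemma 13 over $r$ gives
$$\mathcal J:=\mathbb E\sum_e\ \sum_{r(e)\le r\le O(p(e))}\ \sum_{\rm lineages}r(e)\frac{J^+(e,r)}r=O(2^{-t/2})(\mathsf{opt}+\Phi). \tag{4}$$

**Stations and content.** By Lemma 14, the term $\mathcal W$ and the top stations charge $O(r(e)(1+J(e,r)/r))$ to each exposed element. Here $r$ is within a constant factor of $\delta$ and is $O(p(e))$.

By (1), a crowded station of size $r$ is paid for by nearby elements with $r<p(e)\le2A'r$. Stations of one size use disjoint elements, and each lineage pays $O(1)$ times.

A station that is not free costs $O(J(e,r))$ for each element $e$ that makes it O-heavy. These elements have total size at least $\tau r$. So
$$\mathcal S+\mathcal W=O(\mathsf{opt}+\mathcal J).$$

**Loose units.** Along nested regions, the sum of the fees is at most a constant times the first. This is because a region's scale is $O(F(Y))$, a fee in an item is $O(\Delta)$, and item sizes halve. By Lemma 6, there are three sources of loose units.

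1. A point of a large leaf pays $O(r(e)+J(e,r(e)))/U$ in total.

2. A region that is not calm pays one fee. Charge it to its elements with $p(e)\le4s$, at $O(r(e)(1+J(e,p(e))/p(e)))$ each. Together with the first source, this gives $O(\mathsf{opt}+\mathcal J)$.

3. A piece of a cut element $e\in T_s$ pays one fee per region. Charge these fees to the sphere $S$ that created the piece. By Lemma 10, $S$ is not quiet.

For the third source, first set aside the fee of a committed set for the elements cut by its own sphere. All other fees on the piece are $O(\rho_S)$. For a sphere of Solve this follows from Lemma 7(a). For a loud sphere it follows from the station near its center. For an item sphere it follows from the sizes of the later items.

By Lemma 14, the piece therefore pays
$$O\big(\min(\rho_S,\ p(e)+J(e,p(e)))\big).$$
The cut has probability $O(r(e)/\rho_S)$. So the terms $\min(\rho_S,p(e))$ are bounded in expectation by the loads. The term $J$ matters only when $\rho_S\ge A''p(e)$. It then equals $r(e)J^+/p(e)$, which is counted in $\mathcal J$.

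It remains to treat the fees set aside. Given the state before a commit, their expectation is $O(\varphi(v)/\delta(v))$ times the total size of the elements of $T_s$ that meet $B(v,2r_v)$ in the universe. By (1), those with $p(e)>4s$ contribute $O(\varphi(v))$. Each other one contributes $O(r(e)(1+J(e,p(e))/p(e)))$, and does so $O(1)$ times per lineage by (S2).

Altogether $\mathcal L=O(\mathsf{opt}+\Phi+\mathcal J)$. Substituting in (3), the final price is at most
$$O^*(\mathsf{opt})+\big(O(1)+O^*(2^{-t/2})-K'\big)\Phi .$$
Choose $K$ so that $K'$ exceeds the $O(1)$ term by 1. Then choose $t$ so that the $O^*(2^{-t/2})$ term is at most 1. The coefficient of $\Phi$ is now nonpositive. ∎

## 5 Rounding a Scheme

The constants of this section are new. We choose a large power of two $\Lambda$ and then $K_0\ll K_1\ll K_2,K_3$. The notation $O(\cdot)$ hides none of them.

For a family $\mathcal A$ of parts, define $H_r(\mathcal A)$ as follows. Choose balls of radius at most $r$ and pay their radii. Also pay the size of each part whose support lies in no chosen ball of radius at least its size. Then $H_r(\mathcal A)$ is the least possible payment. Put
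$$\bar H(\mathcal A,\Delta)=(1-2^{-1/2})\sum_{j\ge0}2^{-j/2}H_{\Delta/2^j}(\mathcal A).$$
This is monotone and subadditive in $\mathcal A$, nonincreasing in $\Delta$, and at most the total size of $\mathcal A$. Moreover,
$$\bar H(\mathcal A,\Delta)\le H_\Delta(\mathcal A)+0.71\,\bar H(\mathcal A,\Delta/2). \tag{5}$$

The following potential is used only in the analysis:
$$\Psi(\sigma,\Delta)=K_0\Delta\frac{\text{loose}}U+K_1\big(2\,\text{content}-\bar H(\sigma,\Delta)\big)+K_2\,\mathbb E\sum_{f\text{ nested}}r(f)\Big(2-\frac{r(g_f)}\Delta\Big)+K_3\,\mathbb E\sum_{g}r(g).$$
The expectations are over independent choices of branches. A *nested* part $f$ is a part of a branch of some guard $g_f$, at any depth. The last sum includes the guards at all depths.

Adding a part raises the second term by at most $2K_1$ times its size. Removing a part lowers it by at least $K_1$ times its size.

**Lemma 15.** *Suppose we are given a mixture of two schemes on a set within a ball of radius $\Delta$, with parts of size at most $\Delta$. In randomized polynomial time we can find disjoint clusters of at most $U$ points such that:*

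- *fewer than $U$ points are uncovered;*
- *their waste is always at most the expected waste of the mixture;*
- *their expected total diameter is at most $\mathbb E\Psi+K_3\Delta/2$.*

We prove this by induction on $\Delta$. The lemma lets us *realize* a guard $g$. Apply it to the branches with $\Delta=r(g)$. This gives $k'$ clusters and $\lambda'<U$ uncovered points, with
$$Uk'+\lambda'\le Uk(g)+\lambda(g).$$
If $k'<k(g)$, make the uncovered points a cluster. Otherwise delete $k'-k(g)$ clusters. At most $\lambda(g)$ points remain uncovered, and they replace the tokens. The guard's share of the last two terms of $\Psi$ pays for this.

### 5.1 Algorithm Description

**Step 1: remove large parts.** Repeatedly replace each guard of size above $\Delta/2^{16}$ by a random branch, and dissolve each group of size above $\Delta/2^{16}$. The dissolved groups include all those that hold tokens of replaced guards. The released potential pays for the new loose units.

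Use Lemma 3 to return to a mixture of two schemes. Neither expected waste nor expected potential increases. If $\Delta<2^{16}$, only loose points remain, and we finish by forming full clusters.

**Step 2: separate guards.** Suppose one of the schemes has two guards $g,g'$ of size $r$ with centers within $100r$. Apply Lemma 3 to their branch probabilities, preserving the sum of their expected wastes. One of them, say $g$, now has a single branch, of some waste $\omega_0$.

Replace $g$ by this branch. Delete groups or lower guard counts in it until it has between $\lambda(g)$ and $\lambda(g)+U-1$ loose units. Lowering a count by one adds $U$ tokens. A guard is deleted instead if its tokens would outnumber its points.

Give $g'$ the waste $\omega(g)+\omega(g')-\omega_0$. Give it the admissible number of tokens in $[\lambda(g'),\lambda(g')+U)$, again deleting it if necessary.

The new units take the places of the old tokens. Put the fewer than $2U$ extra units into at most two groups of size $128r$. Total waste has not increased, so the count has dropped by at least the number of new groups. The released $K_3r$ pays for these groups. Repeat until no such pair exists.

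Call the two schemes $\sigma_1,\sigma_2$, where $\sigma_1$ has probability $\pi\le1/2$.

**Step 3: form cells.** Go through the levels $r=\Delta/2^7,\dots,1$. A cell of level $r$ has scale $\Delta_Y=32r$. A part of either scheme is *pending* until it lies in a cell or becomes *broken*. It becomes broken when a sphere cuts its support or, for a group, when the level drops below its size.

For a family $\mathcal A$ of parts, let $N_u(\mathcal A)$ be the largest number of its parts of size at most $u$ whose centers are more than $4u$ apart. Let $q_u(\mathcal A)$ be $uN_u(\mathcal A)$ plus the total size of its parts of size exactly $u$.

At level $r$, do the following.

1. Join two uncarved points if they lie in a common pending part or a common broken guard. Also *link* them if they are within $10r/\Lambda$ of each other and both lie in broken parts of size at most $r/\Lambda$. Remove each component of diameter at most $r$ as a cell.
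2. Choose a maximal $8r$-separated set $\mathcal N_r$ of the remaining points. A net point is *crowded* if at least 256 net points lie within $100r$ of it.
3. Carve a cell, with radius in $[8r,16r]$, around each net point that is not crowded. Do the same around each guard of size $r$ that still has uncarved points.

Each radius is uniform on the half of its range that minimizes $\sum_{u\le r/\Lambda}q_u$ for the pending parts of $\sigma_2$ that it cuts. To evaluate this, the algorithm bounds $N_u$ from above by a greedy $2u$-net. The estimates below hold for that bound.

Only $O(1)$ centers of level $r$ lie within $50r$ of any point. At the end, the remaining groups are broken, and the remaining points become singleton cells of level $1/2$.

The points of $\mathcal N_r$ are stations of size $r$. Attach each station or cell of level $r$ to a nearest point of $\mathcal N_{2r}$. At the top level, attach it to a root of size $\Delta$.

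A broken part is *small* for a cell of level $r$ if its size is at most $r/\Lambda$. Put
$$\gamma(Y)=\sum_{u\le r/\Lambda}q_u(\text{broken parts that meet }Y),$$
and let $\gamma_2(Y)$ be the same sum for $\sigma_2$ alone.

**Step 4: choose between the schemes.** Attribute the waste of each part to a cell that its support meets. For a broken guard, attribute the waste of its nested parts recursively, in expectation, and attribute the excess $\omega-\mathbb E(\text{branch waste})$ to any cell it meets. Let $w_i(Y)$ be the resulting totals.

Start with $x_Y=\pi$ for all cells. Apply Lemma 3 to the subtrees below the root, preserving $\sum_Yx_Y(w_1(Y)-w_2(Y))$. Continue in the one fractional subtree. At the end $\mathbb Ex_Y=\pi$, and at most one cell $Y^*$ is fractional.

A cell is *chosen* if $x_Y>0$. Form the following classes:

- each cell with $x_Y=1$, which uses $\sigma_1$;
- the cell $Y^*$, which uses $\sigma_1$ with probability $x_{Y^*}$ and $\sigma_2$ otherwise;
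- the union $Y_0$ of the other cells, which uses $\sigma_2$.

**Step 5: restrict and gather.** In each class, keep the unbroken parts it contains. In $Y_0$, also keep the broken parts it contains. Any other broken group releases its units in the class.

For any other broken guard that meets the class, choose an independent random branch. Keep the branch's parts that lie inside the class, and treat its straddling parts recursively. Put its loose units into full groups of size $r(g)$, and release the fewer than $U$ that remain. This creates at most one group per straddling child.

Every part that releases units meets a chosen cell $Y$; for a class other than $Y_0$, take $Y$ to be the class itself. If the part is small for $Y$, gather its units along nets of the broken parts that meet $Y$, up to size $r/\Lambda$, separately in each class. By Lemma 2 the new groups have total size $O(\gamma(Y))$. Fewer than $U$ units remain per top net point.

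All new groups are full, so the expected waste is at most
$$\sum_Y\big(x_Yw_1(Y)+(1-x_Y)w_2(Y)\big).$$
This equals the expected waste of the mixture.

The remaining randomness consists of independent components: the cell $Y^*$, and each restricted guard outside it. By Lemma 3, fix all but one of them while preserving expected waste. Recurse on the last one, whose scale is at most $\Delta/4$.

Send the points that the recursion leaves uncovered, and the originally loose units, to the root. Send every other loose unit to the lowest station above its chosen cell that is at least as large as its part. Apply Lemma 2 to the stations above chosen cells, and realize all remaining guards.

The claims about waste and uncovered points follow. Guards have at most two branches and nesting depth $O(\log n)$, so all polytopes used have polynomial size. Recursive calls are on disjoint sets at smaller scales. The running time is therefore polynomial.

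### 5.2 Analysis

Let $\sigma_i[Y]$ be the unbroken parts of $\sigma_i$ in the cell $Y$. Put
$$R_i=\sum_Y\bar H(\sigma_i[Y],\Delta_Y)+(\text{total size of the broken parts of }\sigma_i),\qquad R=R_1+R_2 .$$

**Claim 16.** *Let $Z=\sum_rr|\mathcal N_r|$. Then*
$$\mathbb EZ=O(\mathbb ER)\qquad\text{and}\qquad\mathbb E\sum_Y\gamma(Y)=O(\Lambda^{-1/2})\,\mathbb ER.$$
*Every cell satisfies $\gamma_2(Y)=O(\Lambda^{-1/2})(R_2+\Delta)$.*

*Proof.* Let $\mathcal P_r$ be the parts pending when $\mathcal N_r$ is chosen, and put $M_r=\bar H(\mathcal P_r,32r)$. We have $H_{32r}(\mathcal P_r)\le32r|\mathcal N_r|$. By (5),
$$M_r\le32r|\mathcal N_r|+0.71M_{r/2}+O(\text{contribution of }\mathcal P_r\setminus\mathcal P_{r/2}\text{ to }R).$$
Hence $\sum_rM_r=O(Z+R)$.

*Cuts.* Write $q_u(S)$ for $q_u$ of the pending parts cut by a sphere $S$ of level $r_S$. Take an optimal solution for $H_{u/2}$ of the nearby pending parts. Each of its balls or individually paid parts is hit with probability $O(\text{radius}/r_S)$, and then contributes $O(u)$. So $\mathbb Eq_u(S)=O(u/r_S)H_{u/2}$.

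Each ball is near $O(1)$ spheres per level. It follows that
$$Q:=\sum_S\sum_{u\le r_S/\Lambda}\Big(1+\log\frac{r_S}{\Lambda u}\Big)q_u(S)\qquad\text{satisfies}\qquad \mathbb EQ=O(\Lambda^{-1/2})\,\mathbb E(Z+R).$$

Broken parts of size at most $u$ inside a ball of radius $5u$ meet $O(1)$ cells of each level $r\ge\Lambda u$. For component cells this is due to the links. Therefore $\sum_Y\gamma(Y)=O(Q)$.

*Nets.* Call $y\in\mathcal N_r$ *final* if no point within $3r$ of it survives level $r/128$. Any other $y$ has at least 256 points of $\mathcal N_{r/128}$ at distance less than $4r$. So
$$|\mathcal N_r|\le(\text{number of final points})+|\mathcal N_{r/128}|/256,$$
and $Z$ is at most twice the total size of the final points.

The component of a final $y$ has diameter above $r$. It thus contains a path from $y$ to distance $r/2$, made of pending parts, broken guards and links. Any cover of this path has total radius $\Omega(r)$. Paths of different net points need different balls of radius at most $r$.

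The parts on the path are carved within eight levels, so each contribution to $R$ is used $O(1)$ times. The links of all levels can be covered at total radius $O(Q)$. Hence $Z=O(R+Q)$. For large $\Lambda$, the first two claims follow.

*A single cell.* Fix $y\in Y$. A sphere that contributes to $\gamma_2(Y)$ has level $r$ at least that of $Y$, and its center is within $50r$ of $y$. By the choice of its radius it contributes $O(\Lambda^{-1/2})M'_r$. Here $M'_r$ is $\bar H(\cdot,32r)$ for the parts of $\sigma_2$ in $\mathcal P_r$ that lie within $100r$ of $y$.

Apply (5) to those inside $B(y,32r)$. This gives
$$M'_r\le32r+0.71M'_{r/2}+O(\text{contribution to }R_2\text{ of the exceptional parts}).$$
The exceptional parts are those that are not inside this ball or that stop being pending. A cell or broken part is exceptional for only $O(1)$ values of $r$, since $r$ must be comparable to its scale or to its distance from $y$. Thus $\sum_rM'_r=O(\Delta+R_2)$. ∎

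**Proof of Lemma 15.** It remains to bound the cost. Put $\bar R=\pi R_1+(1-\pi)R_2$, so that $\pi R\le\bar R$ and $R_2\le2\bar R$.

By (5), the second term of $\Psi(\sigma_i,\Delta)$ exceeds the sum of the corresponding terms of the cells by at least $K_1(R_i/4-\Delta)$. The cells' terms pay for their unbroken groups, whether these are output or passed to the recursion. So an expected amount $K_1(\bar R/4-\Delta)$ is available. It must cover three costs.

- **Stations.** A used station lies either in a subtree set to 1 or on the fractional path. The stations cost $O(\pi Z+\Delta)$, which is $O(\bar R+\Delta)$ in expectation.

- **Small broken parts.** Their new groups and leftover units cost $O(K_1\gamma(Y))$ per chosen cell, including any potential passed to the recursion. Here we use $K_1\ge K_0\Lambda$. For $Y^*$, the share of $\sigma_1$ has weight $x_{Y^*}$, and the share of $\sigma_2$ is $O(K_1\gamma_2(Y^*))$. By Claim 16 the expected total is $O(K_1\Lambda^{-1/2})(\bar R+\Delta)$.

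- **Other broken parts.** Each released unit costs $O(K_0\Lambda r(f)/U)$. A group releases at most $U$ units. A guard releases fewer than $U$ in each of $O(\log\Lambda)$ classes for which it is not small. A broken group kept in $Y_0$ costs $2r(f)$. The expected total is $O(K_0\Lambda\log\Lambda)\bar R$.

Taking first $\Lambda$ and then $K_1$ large, these costs are covered up to $O(K_1\Delta)$.

Finally consider the groups created inside broken guards. For a nested part $f$, let $\Delta_f\le\Delta/4$ be the scale of the last cell that meets it. Component cells never cut $f$. The expected number of spheres that cut it is $O(r(f)\,\mathbb E[1/\Delta_f])$. Each cut causes new groups of potential $O(K_1r(g_f))$.

The part $f$ survives with probability at most its original weight, and it then continues at scale at most $\Delta_f$. So its term in $\Psi$ drops by at least $K_2r(f)r(g_f)/(2\Delta_f)$ times that weight. For $\sigma_1$ the costs carry the same factor $\pi$. For $\sigma_2$ the weight is at least $1/2$. Since $K_2\gg K_1$, the drop pays for these groups.

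The first term of $\Psi$ pays for the originally loose units. The uncovered costs are $O(K_1\Delta)$, and the recursive call adds at most $K_3\Delta/8$. Their sum is at most $K_3\Delta/2$. ∎

**Proof of Theorem 1.** By Lemma 12, with high probability we obtain a scheme on $P$ with no loose units, count at most $k$, and price at most a constant times $\mathsf{opt}$. Realize its guards and replace their tokens by points. The result is a partition of $P$ into at most $k$ clusters of at most $U$ points.

The potential of a guard is at most a constant times its price. So the expected total diameter is at most a constant times $\mathsf{opt}$. Repeat the rounding, try every guess of $r^*$, and return the best solution in the original metric. If no scheme is found, return any feasible partition. ∎
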